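\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{them}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\hn}{\hat{\nabla}}
\newcommand{\hR}{\hat{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\Ric}{Ric}

\begin{document}

\title[Affine hyperspheres with reducible or special holonomy]
{On affine hyperspheres in $\R^{n+1}$ with reducible or special holonomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the locally strongly convex affine hyperspheres in
$\R^{n+1}$ whose affine metric has restricted holonomy group different
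from $\SO(n)$. They are the Calabi compositions, the standard embeddings
associated with the irreducible symmetric cones of rank at least three,
the sums of parabolic affine hyperspheres, and the special K\"ahler
parabolic affine hyperspheres. No completeness is assumed. In particular,
we determine all affine hyperspheres which are Riemannian products, for
any number of factors and with no condition on their curvature. We also
show that the affine metric is locally symmetric if and only if the cubic
form is parallel, and we classify the semi-symmetric proper affine
hyperspheres.
\end{abstract}

\maketitle

\section{Introduction}\label{sect:1}

Let $x:M^n\to\R^{n+1}$, $n\ge2$, be a connected locally strongly convex
hypersurface of the unimodular affine space. It carries an affine normal
$\xi$ and a positive definite affine (Blaschke) metric $h$. It is an
affine hypersphere if its affine shape operator is $H\,\mathrm{id}$ for a
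constant $H$. One calls it elliptic, parabolic or hyperbolic according as
$H>0$, $H=0$ or $H<0$, and proper if $H\ne0$. Affine hyperspheres are
given locally by the solutions of a Monge--Amp\`ere equation and exist in
abundance (see \cite{C,LSZH}). This paper concerns the extent to which
the Riemannian geometry of $h$ determines the immersion.

Vrancken, Li and Simon \cite{VLS} classified the affine hyperspheres of
constant sectional curvature. Cheng, Hu, Moruz and Vrancken \cite{CHMV}
treated those for which $(M^n,h)$ is the product of two space forms. They
proved that one factor must be flat, and that the non-flat examples are
Calabi compositions of points and one hyperboloid. From this and
\cite{HLV3} they deduced the classification of affine hyperspheres with
parallel Ricci tensor for $n=3,4$.

For other factors, Calabi compositions have been recognized under
additional hypotheses. The characterization of Hu, Li and Vrancken
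\cite{HLV1} prescribes part of the difference tensor. That of X.~Li
\cite{Li} assumes that $h$ is reducible and imposes two further
conditions on the cubic form. Recently Moriani, Rungi and Trebeschi
\cite{MRT} proved that a \emph{complete} hyperbolic affine hypersphere is
a Calabi composition if its Ricci tensor degenerates at a point; the
cocompact case is also due to Tamburelli \cite{T}.

A metric is locally a product exactly when its restricted holonomy group
is reducible. So the product problem, with arbitrary factors, is one part
of the following question, which also covers K\"ahler metrics, symmetric
metrics of non-constant curvature and all other special holonomies:

\vskip 1mm
{\it Which locally strongly convex affine hyperspheres have an affine
metric whose restricted holonomy group is smaller than $\SO(n)$?}
\vskip 1mm

We answer this question completely. By the \emph{standard embeddings} we
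mean the hyperbolic affine hyperspheres
\begin{gather*}
\mathrm{SL}(m,\R)/\SO(m),\quad \mathrm{SL}(m,\CC)/\mathrm{SU}(m),\quad
\mathrm{SU}^*(2m)/\mathrm{Sp}(m)\quad(m\ge3),\\
\mathrm{E}_{6(-26)}/\mathrm{F}_4,
\end{gather*}
formed by the positive definite Hermitian matrices of determinant one.
Calabi compositions are recalled in section \ref{sect:2}.

\begin{them}\label{thm:1.1}
Let $x:M^n\to\R^{n+1}$ be a locally strongly convex affine hypersphere.
The restricted holonomy group of $(M^n,h)$ is different from $\SO(n)$ if
and only if, locally and up to affine equivalence, one of the following
holds:
\begin{enumerate}
\item[(i)] $H<0$ and $x$ is the Calabi composition of two hyperbolic
affine hyperspheres, one of which may be a point;
\item[(ii)] $H<0$ and $x$ is a standard embedding;
\item[(iii)] $H=0$ and $x$ is the graph of $u_1(y_1)+u_2(y_2)$, where
$y_i\in\R^{n_i}$, $n_i\ge1$, $n_1+n_2=n$, and $u_i$ is convex with
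$\det D^2u_i=1$;
\item[(iv)] $H=0$, $n=2m\ge4$, and $x$ is the graph of a convex function
$u$ such that $D^2u\in\mathrm{Sp}(2m,\R)$ at every point.
\end{enumerate}
The holonomy is reducible if and only if {\rm(i)} or {\rm(iii)} holds. In
particular, every elliptic affine hypersphere has restricted holonomy
group $\SO(n)$.
\end{them}

The hypersurfaces in (iv) are the special parabolic affine hyperspheres
of Baues and Cort\'es \cite{BC1}, which realize the special K\"ahler
manifolds. For proper affine hyperspheres, reducibility can be replaced
by an algebraic condition on the curvature tensor $\hR$ of $h$.

\begin{them}\label{thm:1.2}
For a locally strongly convex proper affine hypersphere
$x:M^n\to\R^{n+1}$ the following are equivalent:
\begin{enumerate}
\item[(a)] $(M^n,h)$ is locally a non-trivial Riemannian product;
\item[(b)] at each point $p$ of some non-empty open set, the operators
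$\hR(X,Y)$, $X,Y\in T_pM$, have a common invariant subspace other than
$0$ and $T_pM$;
\item[(c)] $H<0$ and $x$ is locally a Calabi composition as in Theorem
{\rm\ref{thm:1.1}(i)}.
\end{enumerate}
\end{them}

In the corollaries below, $x:M^n\to\R^{n+1}$ is a locally strongly convex
affine hypersphere, and all descriptions are local and up to affine
equivalence. The first one says that the whole de Rham decomposition
comes from a decomposition of the immersion.

\begin{cor}\label{cor:1.1}
Let $(M^n,h)$ be locally isometric to
$\R^s\times M_1\times\cdots\times M_r$, where $s+r\ge2$ and the $M_j$ are
non-flat with irreducible restricted holonomy. Then $H\le0$.
\begin{enumerate}
\item[(i)] If $H<0$, then $s\ge r-1$, and $x$ is the Calabi composition
of $s-r+1$ points and $r$ hyperbolic affine hyperspheres whose affine
metrics are homothetic to those of $M_1,\ldots,M_r$.
\item[(ii)] If $H=0$, then $x$ is the graph of
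$\frac12|y_0|^2+u_1(y_1)+\cdots+u_r(y_r)$, where $y_0\in\R^s$ and the
graph of $u_j$ is a parabolic affine hypersphere isometric to $M_j$.
\end{enumerate}
\end{cor}

\begin{cor}\label{cor:1.2}
The metric $h$ is locally symmetric if and only if the cubic form is
parallel with respect to the Levi-Civita connection. If $(M^n,h)$ is a
product of any number of space forms, then $x$ is a hyperquadric or
\begin{equation}\label{eqn:1.1}
(x_1\cdots x_q)^2\,Q_1^{\,n_1+1}\cdots Q_r^{\,n_r+1}=1,\qquad q,r\ge0.
\end{equation}
Here $\R^{n+1}=\R^q\oplus\R^{n_1+1}\oplus\cdots\oplus\R^{n_r+1}$,
$n_j\ge2$, and $Q_j$ is a quadratic form of signature $(1,n_j)$ on
$\R^{n_j+1}$, taken where it is positive. The metric of \eqref{eqn:1.1}
is that of $\R^{q+r-1}\times\prod_jM_j^{n_j}(c_j)$ with
$c_j=\frac{n+1}{n_j+1}H$.
\end{cor}

\begin{cor}\label{cor:1.3}
Let $H\ne0$ and $n\ge3$. Then $h$ is semi-symmetric, that is
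$\hR\cdot\hR=0$, if and only if $x$ is an ellipsoid or a Calabi
composition (possibly with a single factor) of points, two-dimensional
hyperbolic affine spheres, hyperboloids and standard embeddings.
\end{cor}

\begin{cor}\label{cor:1.4}
Suppose that $h$ has parallel Ricci tensor. Then $x$ is a hyperquadric or
a Calabi composition (possibly with a single factor) of points,
hyperboloids, standard embeddings, and Einstein hyperbolic affine
hyperspheres of dimensions $k\ge5$ with restricted holonomy group
$\SO(k)$.
\end{cor}

\begin{rem}\label{rem:1.1}
Theorems 1.1 and 1.2 of \cite{CHMV} are the case of two space forms in
Corollary \ref{cor:1.2}. Their conclusion that one factor is flat is an
instance of the inequality $s\ge r-1$. Corollaries 1.1 and 1.2 of
\cite{CHMV} are the cases $n=3,4$ of Corollary \ref{cor:1.4}. We do not
decide whether an Einstein hyperbolic affine hypersphere with holonomy
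$\SO(k)$, $k\ge5$, must be a hyperboloid. By Corollary \ref{cor:1.4},
this is the only case left of the Einstein problem mentioned in
\cite{CHMV}.
\end{rem}

\begin{rem}\label{rem:1.2}
The implication (b)$\Rightarrow$(a) fails for $H=0$, as the known cone
construction (cf. \cite{BC2}) shows. Let $\psi:\Sigma\to\R^3$ be a small
piece of an elliptic affine sphere with affine normal $-\psi$ and nowhere
vanishing cubic form, so that its Gauss curvature exceeds $1$. The
function $u(t\psi)=t^2/2$ has Hessian metric $dt^2+t^2h_\Sigma$ and
satisfies $\det D^2u=1$. The common kernel of the curvature operators is
the line $\R\partial_t$, so (b) holds. This line is not parallel, so the
metric is not a product.
\end{rem}

Section \ref{sect:2} collects the structure equations and the known
results that we use. Section \ref{sect:3} contains the main work: a
pointwise Bochner-type identity which settles the irreducible case,
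without recourse to Berger's list, and a splitting argument for the
reducible case. The theorems and corollaries are deduced in section
\ref{sect:4}.

\section{Preliminaries}\label{sect:2}

Our notation is that of \cite{CHMV}; the background can be found in
\cite{LSZH}. With $D$ the flat connection of $\R^{n+1}$, an affine
hypersphere satisfies
\begin{equation}\label{eqn:2.1}
D_Xx_*Y=x_*(\nabla_XY)+h(X,Y)\xi,\qquad D_X\xi=-Hx_*X.
\end{equation}
Let $\hn$ be the Levi-Civita connection of $h$ and $K=\nabla-\hn$ the
difference tensor. The cubic form $C(X,Y,Z)=h(K_XY,Z)$ is totally
symmetric, and $\tr K_X=0$. It vanishes identically only for
hyperquadrics. Put $(X\wedge Y)Z=h(Y,Z)X-h(X,Z)Y$. The Gauss equation is
\begin{equation}\label{eqn:2.2}
\hR(X,Y)=H\,X\wedge Y-[K_X,K_Y].
\end{equation}
By the Codazzi equation and apolarity, the $4$-tensor
$$
T:=\hn C\quad\text{is totally symmetric and trace-free.}
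$$
For an orthonormal frame $\{e_i\}$ we write $K_i=K_{e_i}$, and $T_{ij}$
for the symmetric endomorphism corresponding to
$T(e_i,e_j,\cdot,\cdot)$. With $\langle A,B\rangle=\tr(A^tB)$, the trace
of \eqref{eqn:2.2} is
\begin{equation}\label{eqn:2.3}
\Ric(X,Y)=(n-1)H\,h(X,Y)+\langle K_X,K_Y\rangle.
\end{equation}
The cyclic sum of $[X\wedge Y,K_Z]$ vanishes by the symmetry of $C$.
Hence \eqref{eqn:2.2} and the Jacobi identity give
\begin{equation}\label{eqn:2.4}
[\hR(X,Y),K_Z]+[\hR(Y,Z),K_X]+[\hR(Z,X),K_Y]=0,
\end{equation}
which is the relation (2.9) of \cite{CHMV}. We also need Calabi's formula
\cite{C,LSZH}
\begin{equation}\label{eqn:2.5}
\tfrac12\Delta|K|^2=|T|^2+\sum_{i,j}\big|[K_i,K_j]\big|^2
+\sum_{i,j}\langle K_i,K_j\rangle^2+(n+1)H|K|^2.
\end{equation}
Together with \eqref{eqn:2.3}, it shows that $K=0$ if $H\ge0$ and the
scalar curvature is constant.

An affine hypersphere is locally the graph of a solution of an analytic
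elliptic equation, so $x$, $h$ and $K$ are real analytic. Consequently
the restricted holonomy group does not change when $M^n$ is replaced by a
connected open subset \cite[Chapter II, \S10]{KN}. Passing to the
universal cover, \emph{we assume from now on that $M^n$ is simply
connected}. The holonomy algebras form a parallel subbundle
$\g\subset\so(TM)$ which contains all $\hR(X,Y)$. On $\so(TM)$ we use the
inner product $(\omega,\omega')=\frac12\langle\omega,\omega'\rangle$, for
which $\{e_i\wedge e_j\}_{i<j}$ is orthonormal. The orthogonal complement
$\g^\perp$ is parallel as well.

If $H=0$, then $x$ is locally the graph of a convex function $u$ with
$\det D^2u=1$. In this case $h=D^2u$, and $\nabla$ is the flat connection
of the coordinates. If $H<0$, a translation and a homothety allow us to
assume that $H=-1$ and $\xi=x$.

Let $\psi_i:M_i^{n_i}\to\R^{n_i+1}$, $i=1,2$, be hyperbolic affine
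hyperspheres centered at the origin. For $n_i=0$ this means a non-zero
point of $\R$, and for $n_i=1$ an arc of a hyperbola. Their \emph{Calabi
composition} \cite{C} is the hyperbolic affine hypersphere
\begin{equation}\label{eqn:2.6}
x(s,p_1,p_2)=\big(e^{s/(n_1+1)}\psi_1(p_1),\ e^{-s/(n_2+1)}\psi_2(p_2)\big)
\end{equation}
of dimension $n=n_1+n_2+1$. If $x,\psi_1,\psi_2$ are each rescaled to
have $H=-1$, then
\begin{equation}\label{eqn:2.7}
h=\tfrac{1}{(n_1+1)(n_2+1)}\,ds^2+\tfrac{n_1+1}{n+1}\,h_1
+\tfrac{n_2+1}{n+1}\,h_2 .
\end{equation}
Moreover, the difference tensor of $x$ is the sum of those of
$\psi_1,\psi_2$ and a parallel tensor (see \cite[\S2.2]{Li}). So $x$ has
parallel cubic form if both factors do. Compositions of more factors are
defined by iteration. A hyperbola is the composition of two points.

Finally, we use two classification theorems for locally strongly convex
affine hyperspheres.

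\begin{them}[\cite{VLS}]\label{thm:2.1}
If $h$ has constant sectional curvature, then $x$ is locally a
hyperquadric or affinely equivalent to the flat hypersurface
$x_1\cdots x_{n+1}=1$.
\end{them}

\begin{them}[\cite{HLV2}]\label{thm:2.2}
One has $\hn K=0$ if and only if $x$ is locally a hyperquadric, a
standard embedding, or a Calabi composition of two hyperbolic affine
hyperspheres with parallel cubic form, one of which may be a point.
\end{them}

\section{Lemmas on the Holonomy Algebra and the Difference Tensor}\label{sect:3}

We start with an identity that holds on every affine hypersphere. It is
modelled on the Bochner formulas for harmonic maps of Siu \cite{Siu},
Sampson \cite{Sam}, Corlette \cite{Co} and Mok, Siu and Yeung \cite{MSY}.
Those formulas contain a divergence term, which is removed by
integration. Here the corresponding term vanishes at each point, because
of \eqref{eqn:2.3} and the second Bianchi identity. This is why no global
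hypothesis is needed.

\begin{lem}\label{lm:3.1}
At every point, and for all $\omega,\omega'\in\g^\perp$, we have
\begin{equation}\label{eqn:3.1}
\sum_{i,j,k,l}\omega_{ij}\,\omega'_{kl}\,\langle T_{ik},T_{jl}\rangle=0.
\end{equation}
\end{lem}

\begin{proof}
The curvature tensor takes values in the parallel bundle $\g$, and hence
so do its covariant derivatives. By the pair symmetry, every
$\omega\in\g^\perp$ satisfies
\begin{equation}\label{eqn:3.2}
\sum_{i,j}\omega_{ij}\hR(e_i,e_j)=0,\qquad
\sum_{i,j}\omega_{ij}(\hn_X\hR)(e_i,e_j)=0.
\end{equation}
The contracted second Bianchi identity reads
$$
\hn_i\Ric_{jk}-\hn_j\Ric_{ik}
=\sum_m h\big((\hn_{e_m}\hR)(e_i,e_j)e_k,e_m\big).
$$
Therefore $\sum_{i,j}\omega_{ij}\hn_i\Ric_{jk}=0$. By \eqref{eqn:2.3},
$\hn_i\Ric_{jk}=\langle T_{ij},K_k\rangle+\langle T_{ik},K_j\rangle$, and
the first term is symmetric in $i,j$. Thus
\begin{equation}\label{eqn:3.3}
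\sum_{i,j}\omega_{ij}\langle T_{ik},K_j\rangle=0
\qquad\text{for all }k\text{ and all }\omega\in\g^\perp .
\end{equation}

Extend $\omega$ to a local section of $\g^\perp$, write
$T_{ik}=(\hn_{e_k}K)_{e_i}$, and differentiate \eqref{eqn:3.3}
covariantly along $e_l$. Since $\hn_{e_l}\omega\in\g^\perp$, the term
containing it vanishes by \eqref{eqn:3.3}. We obtain
$$
\sum_{i,j}\omega_{ij}\langle T_{ik},T_{jl}\rangle
+\sum_{i,j}\omega_{ij}\big\langle(\hn^2_{e_l,e_k}K)_{e_i},K_j\big\rangle=0.
$$
Multiply by $\omega'_{kl}$ and sum over $k,l$. By the Ricci identity and
\eqref{eqn:3.2},
$$
\sum_{k,l}\omega'_{kl}\hn^2_{e_l,e_k}K
=\tfrac12\sum_{k,l}\omega'_{kl}\,\hR(e_l,e_k)\cdot K=0,
$$
and \eqref{eqn:3.1} follows.
\end{proof}

To exploit \eqref{eqn:3.1} we need a positivity statement, which is pure
linear algebra. On complexified spaces, $h$ and
$\langle\cdot,\cdot\rangle$ are always extended complex bilinearly.

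\begin{lem}\label{lm:3.2}
Let $(V,h)$ be a Euclidean space and $\g\subset\so(V)$ a subalgebra
acting irreducibly. Suppose that $\g$ is neither $\so(V)$ nor the full
unitary algebra $\mathfrak u(m)$ of an orthogonal complex structure on
$V$. Let $\{\omega_\beta\}$ be an orthonormal basis of $\g^\perp$. Then
$$
\sum_\beta\tr(\omega_\beta A\,\omega_\beta A)>0
$$
for every non-zero trace-free symmetric endomorphism $A$ of $V$.
\end{lem}

\begin{proof}
We divide the proof into two claims.

\vskip 1mm
\noindent\textbf{Claim 1}. {\it $\g$ contains no element $X\wedge Y$ with
$X,Y$ orthonormal.}
\vskip 1mm

Suppose that $\delta=X\wedge Y\in\g$. Put $\zeta=(X+iY)/\sqrt2$, and let
$Q$ be the complexification of $\{X,Y\}^\perp$. The eigenspaces of
$\mathrm{ad}\,\delta$ on $\so(V)_\CC$ for the eigenvalues $0,i,-i$ are
$\CC\delta\oplus\Lambda^2Q$, $\zeta\wedge Q$ and $\bar\zeta\wedge Q$.
Hence
$$
\g_\CC=\g_0\oplus(\zeta\wedge F)\oplus(\bar\zeta\wedge\bar F),
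\qquad \g_0\subset\CC\delta\oplus\Lambda^2Q,
$$
for a subspace $F\subset Q$. The algebra $\g_0$ preserves $\CC\zeta$,
$\CC\bar\zeta$, $F$ and $\bar F$. The space
$\CC\zeta+\CC\bar\zeta+F+\bar F$ is invariant under $\g$ and under
conjugation, so $F+\bar F=Q$ by irreducibility. For $z,w\in F$ we have
$$
[\zeta\wedge z,\bar\zeta\wedge\bar w]
=-z\wedge\bar w+h(z,\bar w)\,\bar\zeta\wedge\zeta .
$$
As $\bar\zeta\wedge\zeta=i\delta$, it follows that
$F\wedge\bar F\subset\g_0$. In particular,
$$
(z\wedge\bar w)z'=h(\bar w,z')z-h(z,z')\bar w\in F
\qquad\text{for all }z,z',w\in F.
$$

If $h(z,z')\ne0$ for some $z,z'\in F$, this gives $\bar F\subset F$. Then
$F=Q$ and $\g=\so(V)$. Otherwise $F$ is isotropic. Then
$W=\CC\bar\zeta\oplus F$ is isotropic and $V_\CC=W\oplus\bar W$. The
algebra $\g_\CC$ preserves $W$ and contains $W\wedge\bar W$, so
$\g=\mathfrak u(m)$. Both cases are excluded, which proves Claim 1.

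\vskip 1mm
\noindent\textbf{Claim 2}. {\it Let $\{\theta_\alpha\}$ be an orthonormal
basis of $\g$. All eigenvalues of the self-adjoint operator
$\Phi(A)=\sum_\alpha\theta_\alpha A\theta_\alpha$ on $\mathrm{End}(V)$
are smaller than $1$.}
\vskip 1mm

Choose a maximal abelian subalgebra $\mathfrak t$ of the compact Lie
algebra $\g$, and a system of positive roots with half-sum $\rho$. Let
$\lambda\ne0$ be a weight of $V_\CC$, so that
$t(X+iY)=i\lambda(t)(X+iY)$ for all $t\in\mathfrak t$ and some
$X+iY\neq0$. This vector is isotropic, so we may take $X,Y$ orthonormal.
Then $\lambda(t)=h(tY,X)=(t,X\wedge Y)$. Thus $|\lambda|$ is the length
of the projection of the unit vector $X\wedge Y$ to $\mathfrak t$. By
Claim 1,
\begin{equation}\label{eqn:3.4}
|\lambda|<1\quad\text{for every weight $\lambda$ of $V_\CC$.}
\end{equation}

Under $\mathrm{End}(V)\cong V\otimes V$ we have
$$
\Phi=-\sum_\alpha\theta_\alpha\otimes\theta_\alpha
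=\tfrac12\big(\mathrm{Cas}_{V\otimes V}-\mathrm{Cas}_V\otimes1
-1\otimes\mathrm{Cas}_V\big).
$$
Here $\mathrm{Cas}=-\sum_\alpha\theta_\alpha^2$ is the Casimir operator,
which acts on the irreducible module $U_\nu$ of highest weight $\nu$ by
$c(\nu)=(\nu,\nu+2\rho)$. Let $U_\lambda,U_\mu\subset V_\CC$ and
$U_\nu\subset U_\lambda\otimes U_\mu$. Then $\lambda+\mu-\nu$ is a sum of
positive roots, whence
$$
c(\lambda+\mu)-c(\nu)=(\lambda+\mu-\nu,\ \lambda+\mu+\nu+2\rho)\ge0.
$$
So the eigenvalue of $\Phi$ on $U_\nu$ is at most
$\frac12\big(c(\lambda+\mu)-c(\lambda)-c(\mu)\big)=(\lambda,\mu)$. By
\eqref{eqn:3.4}, this proves Claim 2.

\vskip 1mm
The sum $\sum\omega A\omega$ over an orthonormal basis of $\so(V)$ does
not depend on the basis. Using $\{e_i\wedge e_j\}_{i<j}$, one finds that
it equals $A^t-(\tr A)\,\mathrm{id}$. For $A\neq0$ symmetric and
trace-free we conclude that
$$
\sum_\beta\tr(\omega_\beta A\,\omega_\beta A)
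=|A|^2-\langle\Phi(A),A\rangle>0 .
$$
This proves the lemma.
\end{proof}

The two lemmas together settle the irreducible case.

\begin{lem}\label{lm:3.3}
Suppose that the holonomy algebra $\g$ is irreducible and different from
$\so(n)$. Then either $\hn K=0$, or $n=2m\ge4$, $H=0$, and there is a
$\hn$-parallel orthogonal complex structure $J$ with $K_XJ=-JK_X$ for all
$X$.
\end{lem}

\begin{proof}
For fixed $a,b$, let $A^{ab}$ be the trace-free symmetric matrix with
entries $T(e_i,e_j,e_a,e_b)$. For $\omega'=\omega$, the identity
\eqref{eqn:3.1} says that
$$
\sum_{a,b}\tr(\omega A^{ab}\omega A^{ab})=0,\qquad\omega\in\g^\perp .
$$
If $\g\ne\mathfrak u(m)$, we sum over an orthonormal basis of $\g^\perp$
and get $T=0$ from Lemma \ref{lm:3.2}.

Now let $\g=\mathfrak u(m)$, with parallel complex structure $J$. Since
$\mathfrak u(1)=\so(2)$, we have $m\ge2$. Let $\zeta_1,\ldots,\zeta_m$ be
a unitary frame of $W=T^{1,0}M$, and write
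$T_{a\bar b}=T(\zeta_a,\bar\zeta_b,\cdot,\cdot)$. We have
$\g^\perp_\CC=\Lambda^2W\oplus\Lambda^2\bar W$. Since \eqref{eqn:3.1} is
bilinear, we may take $\omega=\zeta_a\wedge\zeta_b$ and
$\omega'=\bar\zeta_a\wedge\bar\zeta_b$. This gives
$$
\langle T_{a\bar a},T_{b\bar b}\rangle
=\langle T_{a\bar b},T_{b\bar a}\rangle
=\langle T_{a\bar b},\overline{T_{a\bar b}}\rangle .
$$
As $T$ is trace-free, $\sum_aT_{a\bar a}=0$. Summation over $a,b$
therefore shows that all $T_{a\bar b}$ vanish.

It follows that the components of $C$ of types $(2,1)$ and $(1,2)$ are
parallel, so they are annihilated by $\g$. But $J\in\g$ acts on them as
multiplication by $\pm i$. Hence they vanish. Thus, for $X\in W$,
$$
K_XW\subset\bar W,\qquad K_X\bar W=0 .
$$
In particular $K_X$ anticommutes with $J$ for every real $X$. For
$X,Y\in W$ we get $K_XK_Y=0$, while $\hR(X,Y)=0$ because $h$ is K\"ahler.
Now \eqref{eqn:2.2} gives $H\,\zeta_1\wedge\zeta_2=0$, that is, $H=0$.
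\end{proof}

We turn to the reducible case. Denote the nullity space of the curvature
tensor by
$$
N_p=\{Z\in T_pM\mid \hR(X,Y)Z=0\ \text{for all }X,Y\in T_pM\}.
$$
By the pair symmetry, $Z\in N_p$ if and only if $\hR(Z,X)=0$ for all $X$.

\begin{lem}\label{lm:3.4}
Let $T_pM=V_1\oplus V_2$ be an orthogonal decomposition into non-zero
subspaces which are invariant under all $\hR(X,Y)$.
\begin{enumerate}
\item[(1)] If $H=0$, then $K(V_1,V_2)=0$ and $K(V_i,V_i)\subset V_i$.
\item[(2)] If $H\ne0$, then $N_p\ne0$ and $H<0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $X,X'\in V_1$ and $Y,Y'\in V_2$. The pair symmetry gives
$\hR(X,Y)=0$. The first Bianchi identity then gives $\hR(X,X')Y=0$ and
$\hR(Y,Y')X=0$. By \eqref{eqn:2.4}, $\hR(X,X')$ commutes with $K_Y$, so
$$
\hR(X,X')K_YY'=K_Y\hR(X,X')Y'=0 .
$$
Hence the $V_1$-component $Z$ of $K_YY'$ belongs to $N_p$. In the same
way, the $V_2$-component of $K_XX'$ belongs to $N_p$.

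If $H=0$, then \eqref{eqn:2.3} gives $K_Z=0$, and so
$|Z|^2=h(K_YY',Z)=h(K_ZY,Y')=0$. Thus, if $H=0$ or $N_p=0$, we have
$K(V_2,V_2)\subset V_2$ and likewise $K(V_1,V_1)\subset V_1$. Then
$K(V_1,V_2)=0$ by the symmetry of $C$. This proves (1).

If $N_p=0$, these relations and \eqref{eqn:2.2} give, for unit vectors
$X\in V_1$, $Y\in V_2$,
$$
0=h(\hR(X,Y)Y,X)=H+|K_XY|^2-h(K_XX,K_YY)=H .
$$
So $H\ne0$ implies that $N_p$ contains a unit vector $Z$. Then
$(n-1)H=-|K_Z|^2$ by \eqref{eqn:2.3}, which proves (2).
\end{proof}

It remains to show that nullity forces a Calabi composition. We adjoin a
unit to the product $K$, as is done for parallel cubic forms in
\cite{Hi,Ko}. The eigenspaces of $K_\eta$ that we find are of the kind
assumed in \cite{HLV1}. The integration is short in this language, so we
include it.

\begin{lem}\label{lm:3.5}
Let $H<0$, and suppose that $N_p\ne0$ for all $p$ in a non-empty open set
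$U$. Then $x$ is a Calabi composition \eqref{eqn:2.6} near every point of
$M^n$.
\end{lem}

\begin{proof}
Normalize so that $H=-1$ and $\xi=x$. Let $\mathcal A=\R\one\oplus TM$,
where $\one$ is a $\hn$-parallel unit section orthogonal to $TM$. Define
on $\mathcal A$ the commutative product with unit $\one$ for which
$$
X\cdot Y=K_XY+h(X,Y)\one,\qquad X,Y\in TM .
$$
The multiplication operators $L_v$ are self-adjoint, and $\tr L_X=0$ for
$X\in TM$. By \eqref{eqn:2.2},
\begin{equation}\label{eqn:3.5}
[L_X,L_Y]\one=0,\qquad [L_X,L_Y]Z=-\hR(X,Y)Z .
\end{equation}
We identify each fibre of $\mathcal A$ with $\R^{n+1}$ by
$c\one+X\mapsto cx+x_*X$. Then \eqref{eqn:2.1} becomes
\begin{equation}\label{eqn:3.6}
D_X=\hn_X+L_X .
\end{equation}

\vskip 1mm
\noindent\textbf{Step 1}. {\it Construction of a projection.}
\vskip 1mm

Shrinking $U$, we may assume that it is connected and that $\dim N_p$ is
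constant on it. Then $\mathcal Z=\R\one\oplus N$ is a smooth bundle of
rank $k\ge2$. By \eqref{eqn:3.5}, $z\in\mathcal Z$ if and only if $L_z$
commutes with every $L_v$. For such $z$,
$$
L_{z\cdot v}w=L_wL_zv=L_zL_wv=L_zL_vw,
\qquad\text{that is,}\qquad L_{z\cdot v}=L_zL_v .
$$
So at each point the $L_z$, $z\in\mathcal Z$, form a $k$-dimensional
commutative algebra of self-adjoint operators containing the identity. It
is spanned by $k$ mutually orthogonal projections. Choose a smooth
section $z$ of $\mathcal Z$ such that $L_z$ has $k$ distinct eigenvalues
at one point, and hence nearby. Its spectral projections are smooth
there. After shrinking $U$ again, we thus have a smooth section
$f=a\one+\eta$, with $\eta\in N$, such that $P=L_f$ is an orthogonal
projection different from $0$ and $\mathrm{id}$.

Since $\operatorname{rank}P=\tr P=(n+1)a$, the function $a$ is a constant
in $(0,1)$. The equation $f\cdot f=f$ means
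\begin{equation}\label{eqn:3.7}
|\eta|^2=a(1-a),\qquad K_\eta\eta=(1-2a)\eta .
\end{equation}
The projection $P$ preserves
$\operatorname{span}\{\one,\eta\}=\operatorname{span}\{f,\one-f\}$. So it
preserves $\eta^\perp\subset TM$, where it equals
$a\,\mathrm{id}+K_\eta$. Let $\mathcal D_1$ and $\mathcal D_2$ be its
image and kernel in $\eta^\perp$, of ranks $n_1,n_2\ge0$. Then
$a=(n_1+1)/(n+1)$ and
\begin{equation}\label{eqn:3.8}
K_\eta=(1-a)\,\mathrm{id}\ \text{ on }\mathcal D_1,\qquad
K_\eta=-a\,\mathrm{id}\ \text{ on }\mathcal D_2 .
\end{equation}

\vskip 1mm
\noindent\textbf{Step 2}. {\it $\hn P=0$ on $U$.}
\vskip 1mm

Put $BX=\hn_X\eta$. As $|\eta|$ is constant, $BX\perp\eta$. On
$\eta^\perp$, the operator $\sigma=(1-2a)\,\mathrm{id}-2K_\eta$ equals
$-\mathrm{id}$ on $\mathcal D_1$ and $\mathrm{id}$ on $\mathcal D_2$.
Differentiating the second equation of \eqref{eqn:3.7}, we get
\begin{equation}\label{eqn:3.9}
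T(X,Y,\eta,\eta)=h(\sigma BX,Y),\qquad X,Y\in TM .
\end{equation}
For $Y=\eta$ this gives $T(\cdot,\eta,\eta,\eta)=0$, and then for
$X=\eta$ it gives $B\eta=0$. The eigenvalues in \eqref{eqn:3.8} are
constant, so differentiation of \eqref{eqn:3.8} yields
\begin{equation}\label{eqn:3.10}
T(X,\eta,Y,Z)+C(BX,Y,Z)=0
\qquad\text{if $Y,Z$ lie in the same }\mathcal D_i .
\end{equation}
Taking $X=\eta$ and using \eqref{eqn:3.9}, we find $h(BY,Z)=0$ for such
$Y,Z$. For $Y\in\mathcal D_1$ and $Z\in\mathcal D_2$, the symmetry of the
left side of \eqref{eqn:3.9} gives $h(BY,Z)=-h(BZ,Y)$. Therefore $B$ is
skew-symmetric.

Every vector field $\eta$ satisfies
$$
\operatorname{div}(\hn_\eta\eta)-\eta(\operatorname{div}\eta)
=\Ric(\eta,\eta)+\tr(B^2).
$$
In our case $\hn_\eta\eta=0$ and $\operatorname{div}\eta=0$, and
$\Ric(\eta,\eta)=0$ because $\eta\in N$. Hence $|B|^2=-\tr(B^2)=0$.

By \eqref{eqn:3.9} and \eqref{eqn:3.10}, $T(\eta,X,Y,Z)$ now vanishes if
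one of $X,Y,Z$ is $\eta$, or if two of them lie in the same
$\mathcal D_i$. This covers all triples of vectors taken from $\R\eta$,
$\mathcal D_1$ and $\mathcal D_2$. So $T(\eta,\cdot,\cdot,\cdot)=0$. Thus
$\eta$ and $K_\eta$ are parallel, and so is $P$.

\vskip 1mm
\noindent\textbf{Step 3}. {\it Integration.}
\vskip 1mm

Since $P$ is $\hn$-parallel and commutes with all $L_X$, equation
\eqref{eqn:3.6} shows that it is a constant projection of $\R^{n+1}$. As
such, it defines an analytic endomorphism of $\mathcal A$ over all of
$M^n$. The identities $\hn P=0$, $[P,L_X]=0$ and $P=L_{P\one}$ hold on
$U$, hence everywhere. So $f=P\one=a\one+\eta$, $\mathcal D_1$ and
$\mathcal D_2$ are defined and parallel on $M^n$. By de Rham's theorem,
each point has a product neighbourhood $I\times M_1\times M_2$ with
$\eta=\partial_t$ and $TM_i=\mathcal D_i$.

As a map to $\R^{n+1}$ we have $f=Px$, so $D_Xf=PX$. This equals $X$ for
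$X\in\mathcal D_1$, zero for $X\in\mathcal D_2$, and $(1-a)f$ for
$X=\eta=f-a\one$. Arguing in the same way for $\one-f$, we obtain
\begin{equation}\label{eqn:3.11}
Px=e^{(1-a)t}\psi_1(p_1),\qquad (\mathrm{id}-P)x=e^{-at}\psi_2(p_2).
\end{equation}
Here $\psi_1$ immerses $M_1$ in the $(n_1+1)$-dimensional space
$\operatorname{im}P=\R f\oplus\mathcal D_1$, transversally to its
position vector. The same holds for $\psi_2$ and $\ker P$.

If $n_1=0$, then $\psi_1$ is a non-zero point. Otherwise we work on the
slice $t=0$, where $\psi_1=f$. For $X,Y\in\mathcal D_1$ we have
$L_X=L_{f\cdot X}=PL_X=L_XP$, so $X\cdot Y\in\operatorname{im}P$. Its
inner product with $f$ is $h(X,Y)$, and $|f|^2=a$. Hence \eqref{eqn:3.6}
gives
$$
D_X\psi_{1*}Y=\psi_{1*}\big(\hn_XY+K^1_XY\big)+a^{-1}h(X,Y)\,\psi_1,
$$
where $K^1_XY$ is the $\mathcal D_1$-component of $X\cdot Y$. The
operator $L_X$ vanishes on $\ker P$, and $L_Xf=X\perp f$. Therefore
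$\tr K^1_X=\tr L_X=0$. This is the apolarity condition for the
transversal field $\psi_1$, whose second fundamental form $a^{-1}h$ is
positive definite. So the affine normal of $\psi_1$ is a constant
positive multiple of $\psi_1$, and $\psi_1$ is a hyperbolic affine
hypersphere centered at the origin. The same argument applies to
$\psi_2$.

Finally, the substitution $s=(n_1+1)(n_2+1)t/(n+1)$ turns
\eqref{eqn:3.11} into \eqref{eqn:2.6}.
\end{proof}

\section{Proofs of the Theorems and Corollaries}\label{sect:4}

\begin{proof}[Proof of Theorem \ref{thm:1.1}]
Suppose that $\g\ne\so(n)$. We distinguish two cases.

\vskip 1mm
\textbf{Case 1}: $\g$ is reducible. Then $TM=V_1\oplus V_2$ with
non-zero, orthogonal, $\hn$-parallel distributions $V_i$. If $H\ne0$,
Lemmas \ref{lm:3.4} and \ref{lm:3.5} give (i).

If $H=0$, write $x$ locally as the graph of $u$. By Lemma \ref{lm:3.4},
every $K_X$ preserves $V_1$ and $V_2$. So these distributions are
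$\nabla$-parallel, and after a linear change of coordinates they are the
coordinate subspaces of $\R^{n_1}\times\R^{n_2}$. They are orthogonal for
$h=D^2u$, whence $u=u_1(y_1)+u_2(y_2)$. Since
$\det D^2u_1\cdot\det D^2u_2=1$, both determinants are constant.
Rescaling $y_1$ and $y_2$, we obtain (iii).

\vskip 1mm
\textbf{Case 2}: $\g$ is irreducible. We apply Lemma \ref{lm:3.3}.
Suppose first that $\hn K=0$. A hyperquadric has $\g=\so(n)$ or $\g=0$,
and a Calabi composition is reducible by \eqref{eqn:2.7}. So Theorem
\ref{thm:2.2} gives (ii).

Otherwise $H=0$, $n=2m\ge4$, and $x$ is locally the graph of a function
$u$. For any orthogonal almost complex structure $J$, the form
$\Omega=h(J\cdot,\cdot)$ satisfies
\begin{equation}\label{eqn:4.1}
(\nabla_X\Omega)(Y,Z)=h\big((\hn_XJ-JK_X-K_XJ)Y,Z\big).
\end{equation}
For the structure $J$ of Lemma \ref{lm:3.3} this gives $\nabla\Omega=0$.
So in suitable linear coordinates $\Omega$ is the standard symplectic
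form, with matrix $J_0$. In these coordinates, $J^2=-\mathrm{id}$ is
equivalent to $(D^2u)J_0(D^2u)=J_0$. This is (iv).

\vskip 1mm
Conversely, in cases (i) and (iii) the metric is locally a product. In
case (ii) the holonomy group preserves a non-zero symmetric cubic form,
which $\SO(n)$ does not. In case (iv) we have $\det D^2u=1$, and the
standard symplectic form $\Omega$ defines an orthogonal almost complex
structure $J$ by $\Omega=h(J\cdot,\cdot)$. Since $\nabla\Omega=0$,
equation \eqref{eqn:4.1} gives $\hn_XJ=JK_X+K_XJ$. The left side
anticommutes with $J$, and the right side commutes with $J$. So both
vanish, and $\g\subset\mathfrak u(m)\ne\so(2m)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1.2}]
Clearly (a) implies (b). The orthogonal complement of a subspace as in
(b) is also invariant, so (b) implies (c) by Lemmas \ref{lm:3.4} and
\ref{lm:3.5}. Finally, (c) implies (a) by \eqref{eqn:2.7}.
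\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.1}]
The holonomy is reducible, so $H\le0$ by Theorem \ref{thm:1.1}. Let
$H<0$. We apply that theorem repeatedly to the reducible factors, and
split each hyperbola into two points. This writes $x$ as a Calabi
composition of $q$ points and $r'$ hyperspheres of dimension at least two
with irreducible holonomy. By \eqref{eqn:2.7}, $h$ is the product of
$\R^{q+r'-1}$ and constant multiples of their metrics. The uniqueness of
the de Rham decomposition gives $r'=r$ and $s=q+r-1$, and identifies the
factors. For $H=0$ we iterate Theorem \ref{thm:1.1}(iii) in the same way;
the one-dimensional summands are parabolas.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.2}]
If $\hn K=0$, then $\hn\hR=0$ by \eqref{eqn:2.2}. Conversely, let
$\hn\hR=0$. If $H\ge0$, then $K=0$ by \eqref{eqn:2.5}. Let $H<0$. Calabi
composition preserves parallelism of the cubic form, so by Corollary
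\ref{cor:1.1} we may assume that $\g$ is irreducible. If $\g=\so(n)$, the
parallel tensor $\hR$ is $\SO(n)$-invariant. Then $h$ has non-zero
constant curvature, and $K=0$ by Theorem \ref{thm:2.1}. If
$\g\ne\so(n)$, then $x$ is a standard embedding by Theorem
\ref{thm:1.1}. In both cases $\hn K=0$.

Now let $h$ be a product of space forms, and suppose that $x$ is not a
hyperquadric. Then $H<0$. By Corollary \ref{cor:1.1} and Theorem
\ref{thm:2.1}, $x$ is a Calabi composition of points $x_i=1$ and
hyperboloids $Q_j^{(n_j+1)/2}=1$. If $\psi_i$ lies in $\{F_i=1\}$, with
$F_i$ homogeneous of degree $n_i+1$, then \eqref{eqn:2.6} lies in
$\{F_1F_2=1\}$. This gives \eqref{eqn:1.1} by induction. The values of
the $c_j$ follow by iterating \eqref{eqn:2.7}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.3}]
Surfaces and locally symmetric spaces are semi-symmetric, and a product
is semi-symmetric if and only if its factors are. So the listed
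hyperspheres are semi-symmetric. For the converse, Corollary
\ref{cor:1.1} reduces us to the case where $\g$ is irreducible and
$n\ge3$.

We use Szab\'o's local structure theorem \cite{Sz}. Near each point of a
dense open set, a semi-symmetric space is a product of symmetric spaces,
surfaces, real or K\"ahlerian cones, and spaces foliated by Euclidean
leaves of codimension two. The cones and the foliated spaces have
non-zero curvature nullity at every point.

In our situation there is only one factor. If $N_p\ne0$ on an open set,
any line in $N_p$ would satisfy Theorem \ref{thm:1.2}(b), contrary to
irreducibility. So $\hn\hR=0$ on a dense set, and hence everywhere. By
Corollary \ref{cor:1.2} and Theorem \ref{thm:2.2}, $x$ is an ellipsoid, a
hyperboloid or a standard embedding.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:1.4}]
The scalar curvature is constant, so for $H\ge0$ we get a hyperquadric
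from \eqref{eqn:2.5}. Let $H<0$. By Corollary \ref{cor:1.1}, it suffices
to consider a factor of dimension $k\ge2$ with irreducible holonomy. Its
Ricci tensor is parallel, hence a constant multiple of the metric. If its
holonomy group is not $\SO(k)$, it is a standard embedding by Theorem
\ref{thm:1.1}. If $k\le4$, it has constant sectional curvature. This is
elementary for $k\le3$, and for locally strongly convex Einstein affine
hyperspheres of dimension four it is the main theorem of \cite{HLV3}. The
factor is then a hyperboloid by Theorem \ref{thm:2.1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BC1} O. Baues and V. Cort\'es, {\it Realisation of special
K\"ahler manifolds as parabolic spheres}, Proc. Amer. Math. Soc.
\textbf{129} (2001), 2403--2407.

\bibitem{BC2} O. Baues and V. Cort\'es, {\it Proper affine hyperspheres
which fiber over projective special K\"ahler manifolds},
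arXiv:math/0205308.

\bibitem{C} E. Calabi, {\it Complete affine hyperspheres. I}, Symposia
Mathematica, Vol. 10, Academic Press, 1972, 19--38.

\bibitem{CHMV} X. Cheng, Z. Hu, M. Moruz and L. Vrancken, {\it On product
affine hyperspheres in $\R^{n+1}$}, arXiv:1812.07901.

\bibitem{Co} K. Corlette, {\it Archimedean superrigidity and hyperbolic
geometry}, Ann. of Math. \textbf{135} (1992), 165--182.

\bibitem{Hi} R. Hildebrand, {\it Centro-affine hypersurface immersions
with parallel cubic form}, arXiv:1208.1155.

\bibitem{HLV1} Z. Hu, H. Li and L. Vrancken, {\it A characterisation of
the Calabi product of hyperbolic affine spheres}, arXiv:0712.1073.

\bibitem{HLV2} Z. Hu, H. Li and L. Vrancken, {\it Locally strongly convex
affine hypersurfaces with parallel cubic form}, J. Differential Geom.
\textbf{87} (2011), 239--307.

\bibitem{HLV3} Z. Hu, H. Li and L. Vrancken, {\it On four-dimensional
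Einstein affine hyperspheres}, Differential Geom. Appl. \textbf{50}
(2017), 20--33.

\bibitem{Ko} Shimpei Kobayashi, {\it Structure of Riemannian manifolds
with parallel cubic form and constant affine curvature},
arXiv:2612.28120.

\bibitem{KN} Shoshichi Kobayashi and K. Nomizu, {\it Foundations of
Differential Geometry}, Vol. I, Interscience, 1963.

\bibitem{LSZH} A.-M. Li, U. Simon, G. Zhao and Z. Hu, {\it Global Affine
Differential Geometry of Hypersurfaces}, 2nd ed., de Gruyter, 2015.

\bibitem{Li} X. Li, {\it A new characterization of Calabi composition of
hyperbolic affine hyperspheres}, arXiv:1401.0860.

\bibitem{MSY} N. Mok, Y.-T. Siu and S.-K. Yeung, {\it Geometric
superrigidity}, Invent. Math. \textbf{113} (1993), 57--83.

\bibitem{MRT} A. Moriani, N. Rungi and E. Trebeschi, {\it Ricci curvature
of maximal submanifolds in pseudo-hyperbolic spaces and of hyperbolic
affine hyperspheres in affine spaces}, arXiv:2612.23212.

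\bibitem{Sam} J. H. Sampson, {\it Applications of harmonic maps to
K\"ahler geometry}, Contemp. Math. \textbf{49} (1986), 125--134.

\bibitem{Siu} Y.-T. Siu, {\it The complex-analyticity of harmonic maps
and the strong rigidity of compact K\"ahler manifolds}, Ann. of Math.
\textbf{112} (1980), 73--111.

\bibitem{Sz} Z. I. Szab\'o, {\it Structure theorems on Riemannian spaces
satisfying $R(X,Y)\cdot R=0$. I. The local version}, J. Differential
Geom. \textbf{17} (1982), 531--582.

\bibitem{T} A. Tamburelli, {\it Positivity of simplicial volume of convex
projective manifolds}, arXiv:2611.20237.

\bibitem{VLS} L. Vrancken, A.-M. Li and U. Simon, {\it Affine spheres
with constant affine sectional curvature}, Math. Z. \textbf{206} (1991),
651--658.

\end{thebibliography}

\end{document}
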